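\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\LDef}{LDef}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\title{Obstructed deformations of Lagrangian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

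\begin{document}

\begin{abstract}
Sevenheck and van Straten developed a deformation theory for singular Lagrangian subvarieties of a symplectic manifold. They expected that such deformations can be obstructed, unlike those of Lagrangian submanifolds and of plane curves, and left open the problem of finding an example.

We solve this problem. In every dimension $n\geq 2$ we construct isolated Lagrangian singularities which are unobstructed as analytic spaces but obstructed as Lagrangian varieties, and we give a Cohen-Macaulay surface with the same behaviour. We then prove that Lagrangian singularities obey Murphy's law: up to smooth factors, every complex singularity of a scheme of finite type over $\ZZ$ is the versal Lagrangian deformation space of a union of five pairwise transversal Lagrangian subspaces.
\end{abstract}

\maketitle

Let $W$ be a complex symplectic vector space of dimension $2n$ and let $\Ocal$ be the ring of germs of holomorphic functions at its origin, with Poisson bracket $\{\,,\}$. A \textit{Lagrangian singularity} is a reduced germ $L\subseteq(W,0)$ of pure dimension $n$ whose ideal $I$ satisfies $\{I,I\}\subseteq I$. The letter $R$ always denotes an Artinian local $\CC$-algebra with maximal ideal $\mfrak_R$ and residue field $\CC$. We write $\Ocal_R:=\Ocal\otimes_\CC R$ and extend the bracket $R$-linearly.

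\begin{definition*}
A \textit{deformation} of $L$ over $R$ is an ideal $I_R\subseteq\Ocal_R$ which reduces to $I$ and for which $\Ocal_R/I_R$ is flat over $R$. It is \textit{Lagrangian} if $\{I_R,I_R\}\subseteq I_R$. The deformations, respectively the Lagrangian deformations, of $L$ are \textit{unobstructed} if each of them lifts to one of the same kind along every surjection $R'\to R$.
\end{definition*}

This theory is due to Sevenheck and van Straten \cite{SvS03,Sev03}. They described the first-order Lagrangian deformations by means of a complex of de Rham type, and proved that these form a finite-dimensional space modulo Hamiltonian flows under a hypothesis which they call Condition P.\footnote{It requires that, for each $k$, the points at which $L$ has embedding dimension $2n-k$ form a set of dimension at most $k$. Isolated singularities satisfy it.}

When $n=1$, every deformation is Lagrangian and there are no obstructions. In higher dimensions there are rigidity theorems, for the open swallowtails \cite{SvS04} and, in the contact setting, for normal Legendrian singularities \cite{Hwa18}. There are also global unobstructedness theorems, beginning with that of Voisin \cite{Voi92} for Lagrangian submanifolds and extended to normal crossings in \cite{Leh16} and \cite[Theorem 10.1]{HLL26}. In the introduction to \cite{SvS03}, Sevenheck and van Straten predict that unobstructedness fails for singular Lagrangian varieties, but record that no example had been found. We know of none in the subsequent literature.

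Here we confirm their prediction. The simplest example is the union of the graphs of the three $1$-forms $0$ and $\pm(x^2\,dx+y^2\,dy)$ in $T^*\CC^2$. More generally, for a function $f$ of $n\geq2$ variables with an isolated critical point, the union of the graphs of $0$ and $\pm df$ has obstructed Lagrangian deformations exactly when $f$ has corank at least two. Its ordinary deformations are unobstructed, so the obstruction is due to the symplectic structure. The same phenomenon occurs for a Cohen-Macaulay surface. Finally, if $n$ is allowed to vary, the deformation spaces of isolated Lagrangian singularities satisfy Murphy's law in the sense of Vakil \cite{Vak06}. They can, for instance, be nonreduced or have any number of components.

Section \ref{SecPreliminaries} describes the deformations of a union of smooth branches in terms of those of the branches. Section \ref{SecThree} treats the examples with three branches, and Section \ref{SecCM} the Cohen-Macaulay surface. In Section \ref{SecFive} we construct a versal family for certain unions of five linear subspaces, and in Section \ref{SecMurphy} we deduce Murphy's law from it.

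\section{\label{SecPreliminaries}Preliminaries}

From now on $n\geq2$, and ``flat'' means flat, or equivalently free, over $R$. Since $\mfrak_R$ is nilpotent, Nakayama's lemma applies to all $R$-modules. In a short exact sequence whose last term is flat, the first term is flat if and only if the middle one is. We shall also make repeated use of the following standard fact.

\begin{lemma}
\label{LemmaFlat}
Let $\phi:P\to P'$ be a map of flat $R$-modules, with reduction $\bar\phi$ modulo $\mfrak_R$. If $\bar\phi$ is injective, then $\phi$ is split injective. In general, $\coker\phi$ is flat if and only if $\ker\phi\to\ker\bar\phi$ is surjective. In that case the kernel and image of $\phi$ are flat and commute with base change.
\end{lemma}

\begin{proof}
Any lift of a basis of $P'/\mfrak_RP'$ is a basis of $P'$, which gives the first claim. If $\ker\phi\to\ker\bar\phi$ is surjective, then $P=K\oplus K'$ with $\phi(K)=0$ and with $\phi|_{K'}$ injective modulo $\mfrak_R$, so the cokernel is flat. Conversely, a flat cokernel is free, and then the image and the kernel are direct summands.
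\end{proof}

Two Lagrangian deformations are \textit{equivalent} if they are related by an automorphism $\exp\{H,\cdot\}$ of $\Ocal_R$ with $H\in\mfrak_R\Ocal_R$. We denote by $\LDef_L(R)$ the set of equivalence classes. These automorphisms lift along surjections, so the Lagrangian deformations of $L$ are unobstructed if and only if the functor $\LDef_L$ is smooth. For an isolated singularity, this functor has a hull in the sense of Schlessinger \cite{Sch68}; see \cite{SvS03,Sev03}.

We call two complete local $\CC$-algebras \textit{smoothly equivalent} if they become isomorphic after adjoining finitely many power series variables to each. If a functor has a hull and receives a smooth morphism from a functor pro-represented by a complete Noetherian local ring $B$, then $B$ is a power series ring over the hull. Smoothness may be tested on \textit{small extensions}, that is, on surjections $R'\to R$ whose kernel is a one-dimensional space $\CC\eps$.

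Let $q_1,\dots,q_n,p_1,\dots,p_n$ be Darboux coordinates. Put $\Acal:=\CC\{q\}$ and $\Omega:=\bigoplus_i\Acal\,dq_i$, and let $\Acal_R$ and $\Omega_R$ be their tensor products with $R$. A form $\alpha=\sum\alpha_i\,dq_i\in\Omega_R$ whose reduction vanishes at the origin has a \textit{graph} $\Gamma_\alpha$, with ideal $(p_1-\alpha_1,\dots,p_n-\alpha_n)$. Every smooth Lagrangian germ is $\Gamma_0$ in suitable coordinates. Its deformations are the graphs $\Gamma_\alpha$ with $\alpha\in\mfrak_R\Omega_R$, and the Lagrangian ones are those for which $\alpha$ is closed, hence exact. It follows that two Lagrangian deformations $J,J'$ of a smooth germ over a small extension $R'$ which agree over $R$ satisfy
\begin{equation}
\label{EqDifference}
J'=(1+\eps\{e,\cdot\})J
\end{equation}
for some $e\in\Ocal$. The right side depends only on the restriction of $e$ to the germ, modulo constants.

Suppose now that $L=L_1\cup\dots\cup L_N$, where the $L_i$ are smooth Lagrangian germs any two of which meet only at the origin. Given deformations $I_1,\dots,I_N\subseteq\Ocal_R$ of the branches, set
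\[ Q_R:=\coker\Big(\rho_R:\Ocal_R\to\bigoplus_{i=1}^N\Ocal_R/I_i\Big). \]
We say that the tuple $(I_1,\dots,I_N)$ is \textit{admissible} if $Q_R$ is flat. The next proposition is an instance of the familiar comparison between deformations of a space and of its normalization; compare \cite{dJvS90}.

\begin{proposition}
\label{PropBranches}
The assignment $(I_1,\dots,I_N)\mapsto\bigcap_iI_i$ is a bijection, compatible with base change, from admissible tuples to deformations of $L$. A deformation is Lagrangian if and only if all the corresponding $I_i$ are.
\end{proposition}

\begin{proof}
If the tuple is admissible, then $\bigcap I_i=\ker\rho_R$ is a deformation of $L$ and commutes with base change, by Lemma \ref{LemmaFlat}.

Conversely, represent a deformation $I_R$ on a small neighbourhood of the origin, and choose coordinates in which $L_i=\Gamma_0$. Along $L_i\setminus\{0\}$ we have a deformation of a manifold, which is the graph of a unique holomorphic $1$-form with coefficients in $\mfrak_R$. As $n\geq2$, this form extends across the origin by Hartogs' theorem. We obtain a deformation $I_i$ of $L_i$, the only one which agrees with $I_R$ along $L_i\setminus\{0\}$, and $I_R\subseteq I_i$ by the identity theorem. The map $\Ocal_R/I_R\to\bigoplus\Ocal_R/I_i$ of flat modules is injective modulo $\mfrak_R$, since $L$ is reduced. It is therefore injective with flat cokernel. Thus $I_R=\bigcap I_i$ and the tuple is admissible.

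An intersection of ideals closed under the bracket is closed under the bracket. If $I_R$ is Lagrangian, then each of the above forms is closed away from the origin, hence everywhere.
\end{proof}

\section{\label{SecThree}Three smooth branches}

For two branches, $Q_R=\Ocal_R/(I_1+I_2)$ is the quotient by a lift of a regular sequence and is always flat. Such a union is therefore unobstructed. In this section we show that a third branch is enough to create obstructions.

Let $f\in\Acal$ have an isolated critical point at the origin. Its \textit{corank} is the dimension of the kernel of its Hessian matrix there. The germ
\[ L_f:=\Gamma_0\cup\Gamma_{df}\cup\Gamma_{-df} \]
is an isolated Lagrangian singularity of dimension $n$.

\begin{theorem}
\label{ThmThree}
The deformations of $L_f$ are unobstructed. Its Lagrangian deformations are obstructed if and only if $f$ has corank at least two.
\end{theorem}

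We first determine the admissible tuples. For $\alpha\in\Omega_R$, denote by $(\alpha)\subseteq\Acal_R$ the ideal generated by its coefficients. Any deformations of the three branches can be written as
\begin{equation}
\label{EqTriple}
\Gamma_\gamma,\qquad\Gamma_{\gamma+\alpha},\qquad\Gamma_{\gamma-\beta},
\end{equation}
where $\gamma\equiv0$ and $\alpha\equiv\beta\equiv df$ modulo $\mfrak_R$.

\begin{lemma}
\label{LemmaAdmissible}
The triple \eqref{EqTriple} is admissible if and only if $(\beta)\subseteq(\alpha)$.
\end{lemma}

\begin{proof}
After the substitution $p\mapsto p+\gamma$ we may assume that $\gamma=0$. Let $I_0$, $I_+$, $I_-$ be the three ideals. Forgetting the first branch gives an exact sequence
\[ 0\to\Ocal_R/(I_0+I_+\cap I_-)\to Q_R\to\Ocal_R/(I_++I_-)\to0. \]
The $2n$ generators of $I_+$ and $I_-$ lift a system of parameters of $\Ocal$. They therefore form a regular sequence with flat quotient, and $I_+\cap I_-=I_+I_-$. So $Q_R$ is flat if and only if $\Acal_R/(\alpha)(\beta)$ is. Since $\Acal_R/(\beta)$ is flat, this is in turn equivalent to the flatness of
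\[ (\beta)/(\alpha)(\beta)=(\beta)\otimes_{\Acal_R}C,\qquad C:=\Acal_R/(\alpha). \]
The Koszul complex presents this module as the cokernel of the map
\[ \textstyle\bigwedge^2C^n\to C^n,\qquad e_i\wedge e_j\mapsto\beta_ie_j-\beta_je_i \]
of flat modules. This map is zero modulo $\mfrak_R$, because $\alpha\equiv\beta$. By Lemma \ref{LemmaFlat}, its cokernel is flat if and only if the map itself is zero. As $n\geq2$, this says that every $\beta_i$ vanishes in $C$.
\end{proof}

For a lift $F\in\Acal_R$ of $f$, consider the $R$-linear derivation
\[ d_F:\Acal_R\to\Omega_R/(dF)\Omega_R,\qquad G\mapsto dG. \]
Its source and target are flat. In the Lagrangian case we may write $\alpha=dF$ and $\beta=dF+dG$, so a Lagrangian deformation of $L_f$ is given by an exact form $\gamma\equiv0$ together with functions
\begin{equation}
\label{EqPairs}
F\equiv f,\qquad G\equiv0,\qquad G\in\ker d_F,
\end{equation}
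which are determined up to constants in $\mfrak_R$. The question is thus whether $\ker d_F$ commutes with base change.\footnote{Up to constants, this kernel is the primitive ideal of $(dF)$ in the sense of Pellikaan \cite{Pel88}. Controlling the kernel of a derivation by proving the derivation surjective, as we do in corank one, is also the method by which Hovinen \cite{Hov08} shows that the open swallowtail is Cohen-Macaulay.}

\begin{lemma}
\label{LemmaSurjective}
The map $d_f$ is surjective if and only if $f$ has corank at most one.
\end{lemma}

\begin{proof}
If the corank is at most one, then $f=f(0)+q_1^{m+1}+q_2^2+\dots+q_n^2$ in suitable coordinates. Every class in $\Omega/(df)\Omega$ is represented by a form $\sum\eta_i(q_1)\,dq_i$, and is the image of $\int\eta_1\,dq_1+\sum_{i>1}q_i\eta_i(q_1)$.

Otherwise we may assume that $\partial_1$ and $\partial_2$ lie in the kernel of the Hessian matrix at the origin. Then $\partial_1h(0)=\partial_2h(0)=0$ for all $h\in(df)$. Hence
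\begin{equation}
\label{EqCurl}
\mu\Big(\sum\eta_i\,dq_i\Big):=\partial_1\eta_2(0)-\partial_2\eta_1(0)
\end{equation}
is a well-defined nonzero functional on $\Omega/(df)\Omega$. It vanishes on exact forms.
\end{proof}

\begin{lemma}
\label{LemmaTorsion}
There are a linear form $\ell\in\Acal$ and an integer $k\geq0$ such that $t^k$ annihilates $\coker d_{f+t\ell}$ over $\CC[t]/(t^N)$ for every $N$.
\end{lemma}

\begin{proof}
Let $M$ be the Hessian matrix of $f$ and $\Delta:=\det M$. The gradient of $f$ is a finite map germ, so the image of $\{\Delta=0\}$ is a proper analytic subgerm of the target. Choose $\ell$ such that the line $\CC\,d\ell$ is not contained in it, and put $F:=f+t\ell$. On the zero locus of $(dF)\subseteq\CC\{q,t\}$, the function $\Delta$ vanishes only where $t=0$. By the Nullstellensatz, $t^k\in(\Delta)+(dF)$ for some $k$.

On the other hand, for a vector $\xi$ of functions, $d_F$ takes $\sum\xi_i\,\partial_iF$ to the form with coefficient vector $M\xi$. By Cramer's rule, the image of $d_F$ contains $\Delta\eta$ for every form $\eta$.
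\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmThree}]
By Proposition \ref{PropBranches} and Lemma \ref{LemmaAdmissible}, a deformation of $L_f$ is a triple \eqref{EqTriple} with $\beta=T\alpha$ for some matrix $T$ over $\Acal_R$. To lift it, we lift $\gamma$, $\alpha$ and $T$ arbitrarily. This proves the first claim.

Suppose that $f$ has corank at most one, and let $R'\to R$ be a surjection. Given $\gamma$ and $(F,G)$ as in \eqref{EqPairs}, lift $\gamma$ to an exact form and $F$ to a function $F'$. The map $d_{F'}$ is surjective by Lemma \ref{LemmaSurjective} and Nakayama's lemma. By Lemma \ref{LemmaFlat}, $G$ lifts to $\ker d_{F'}$, as required.

Suppose now that $f$ has corank at least two. Take $\ell$ and $k$ as in Lemma \ref{LemmaTorsion}, and put $S:=\CC[t]/(t^{k+1})$ and $F:=f+t\ell\in\Acal_S$. The cokernel of $d_F$ is nonzero by Lemma \ref{LemmaSurjective} and is killed by $t^k$, so it is not flat over $S$. By Lemma \ref{LemmaFlat}, some $g\in\ker d_f$ does not lift to $\ker d_F$. Let
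\[ R':=S[\eps]/(\eps^2),\qquad R:=R'/(t\eps). \]
The pair $(F,\eps g)$ satisfies \eqref{EqPairs} over $R$. A lift to $R'$ would be a pair $(F',\eps\tilde g)$ with $F'\equiv F$ modulo $\eps$, with $\tilde g\in\Acal_S$ lifting $g$, and with $d_{F'}(\eps\tilde g)=0$. As the target of $d_{F'}$ is flat over $R'$, the last equation says that $d_F\tilde g=0$. This contradicts the choice of $g$.
\end{proof}

\begin{example}
For $f=\frac13(x^3+y^3)$ we can exhibit an obstruction at second order. Here $(df)=(x^2,y^2)$, so $F=f-txy$ and $G=tx^3$ satisfy \eqref{EqPairs} over $\CC[t]/(t^2)$. Let $F'=F+t^2F_2$ and $G'=G+t^2G_2$ be any lifts to $\CC[t]/(t^3)$. Since $t\,\partial_xF'=tx^2-t^2y$, we have
\[ d_{F'}G'=t^2(3y\,dx+dG_2). \]
This is never zero, because the functional \eqref{EqCurl} takes the value $-3$ on $3y\,dx+dG_2$.
\end{example}

\section{\label{SecCM}A Cohen-Macaulay example}

The germs $L_f$ have depth one, whereas many Lagrangian singularities of interest, the open swallowtails among them, are Cohen-Macaulay. We show next that this property does not prevent obstructions. Take $n=2$, and write $x,y,z,w$ for $q_1,q_2,p_1,p_2$, with
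\[ \{F,G\}=F_zG_x+F_wG_y-F_xG_z-F_yG_w. \]

\begin{theorem}
\label{ThmCM}
The Lagrangian surface $L:=\Gamma_0\cup\Gamma_{d(x^6)}\cup\Gamma_{d(x^6y)}$ is Cohen-Macaulay, and its deformations are unobstructed. It has a Lagrangian deformation over $\CC[t]/(t^2)$ with no Lagrangian lift to $\CC[t]/(t^3)$.
\end{theorem}

We begin by writing down a family of deformations. A prime denotes differentiation with respect to $x$.

\begin{lemma}
\label{LemmaFamily}
Let $\pi,\sigma\in R[x]$ be lifts of $x^6$ and $36x^4$ such that $\pi\sigma=\pi'^2$. Then
\begin{equation}
\label{EqIdeal}
I_R:=\big(w(w-\pi),\ w(z-y\pi'),\ z(z-\pi')-y(y-1)\sigma w\big)
\end{equation}
is a Lagrangian deformation of $L$, and $\Ocal_R/I_R$ is a free $\Acal_R$-module with basis $1,z,w$.
\end{lemma}

\begin{proof}
Modulo $x$, $y$ and $\mfrak_R$, the ideal becomes $(z,w)^2$. Hence $1,z,w$ generate $\Ocal_R/I_R$ over $\Acal_R$, by the preparation theorem. Over the dense open set $\{x\neq0\}$, both $\pi$ and $\pi'$ are units. There the first equation separates the cases $w=0$ and $w=\pi$. In the former, the third equation gives $z=0$ or $z=\pi'$. In the latter, the second equation gives $z=y\pi'$, and the third holds because $\pi\sigma=\pi'^2$. So over this open set $I_R$ defines the disjoint union of the graphs of $0$, $d\pi$ and $d(y\pi)$.

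The surjection $\Acal_R^3\to\Ocal_R/I_R$ is therefore an isomorphism over $\{x\neq0\}$, and so it is injective. In particular, an element of $\Ocal_R$ lies in $I_R$ as soon as it vanishes on the three graphs. Thus $I_R$ is the intersection of their ideals. It is then closed under the bracket, and for $R=\CC$ it is the ideal of $L$.
\end{proof}

By flatness, $\Ocal_R/I_R$ is free over $\Acal_R$ on $1,z,w$ for \textit{every} deformation $I_R$ of $L$. Let $\tr$ be the trace of this algebra, and put $u:=z-\frac13\tr z$ and $v:=w-\frac13\tr w$. As in Miranda's description of triple covers \cite{Mir85}, there are unique $a,b,c,e\in\Acal_R$ such that
\begin{align}
u^2&=au+bv+2(a^2-be),\nonumber\\
uv&=-eu-av+(bc-ae),\label{EqTable}\\
v^2&=cu+ev+2(e^2-ac).\nonumber
\end{align}
Indeed, the linear terms of $uv$ are forced by $\tr u=\tr v=0$, and the constant terms by associativity.

\begin{lemma}
\label{LemmaPDE}
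If $I_R$ is Lagrangian, then
\[ \Phi(a,b,c,e):=3(a^2-be)_y+3ae_x-cb_x-2bc_x=0. \]
\end{lemma}

\begin{proof}
Over $\{x\neq0\}$ the deformation is the disjoint union of the graphs of three closed forms, whose sum is $\tr z\,dx+\tr w\,dy$. This form is therefore closed, and $x,y,u,v$ are again Darboux coordinates. Put $r:=a^2-be$ and $s:=bc-ae$. The ideal $I_R$ contains the bracket of $u^2-au-bv-2r$ and $uv+eu+av-s$. Modulo $\Acal_R+\Acal_Rv$, this bracket equals
\[ (2e_x+a_y)u^2+(3a_x+b_y)uv+b_xv^2+(2r_y-2s_x+aa_y+ea_x-ae_x-be_y)u. \]
After reduction by \eqref{EqTable}, the coefficient of $u$ is
\[ 3r_y-2s_x+ae_x-2ea_x+cb_x=\Phi(a,b,c,e). \]
It vanishes because $1,u,v$ is a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCM}]
By Lemma \ref{LemmaFamily}, $\Ocal/I$ is finite and free over $\Acal$, hence Cohen-Macaulay. The deformations of a Cohen-Macaulay germ of codimension two are unobstructed, since they are obtained by lifting the entries of its Hilbert-Burch matrix \cite{Sch77}.

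For the ideal \eqref{EqIdeal} we have $\tr z=(1+y)\pi'$ and $\tr w=\pi$, whence
\begin{equation}
\label{EqCoefficients}
a=\tfrac13(1-2y)\pi',\qquad b=y(y-1)\sigma,\qquad c=0,\qquad e=\tfrac13\pi.
\end{equation}
For arbitrary polynomials $\pi$ and $\sigma$ in $x$, substitution of \eqref{EqCoefficients} gives
\[ \Phi=(1-2y)(\pi\sigma-\pi'^2). \]
Now take $\pi:=x^6+tx^2$ and $\sigma:=36x^4-12t$. Then $\pi\sigma-\pi'^2=-16t^2x^2$, so Lemma \ref{LemmaFamily} provides a Lagrangian deformation over $\CC[t]/(t^2)$.

The coefficients $a,b,c,e$ of any lift to $\CC[t]/(t^3)$ differ from \eqref{EqCoefficients} by multiples of $t^2$. The expression $\Phi$ is a quadratic form in these coefficients and their first derivatives, all of which are divisible by $x^3$ at $t=0$. For the lift we therefore have
\[ \Phi\equiv-16t^2(1-2y)x^2\pmod{t^2x^3}. \]
This is nonzero, so the lift is not Lagrangian by Lemma \ref{LemmaPDE}.
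\end{proof}

\section{\label{SecFive}Construction of a versal family for five subspaces}

We return to isolated singularities. Our aim in this section is to translate the Lagrangian deformation theory of certain unions of five linear subspaces into a question about pairs of matrices.

Let $U$ be a nonzero finite-dimensional vector space and let $a,b\in\End U$. Put $E:=U\oplus U$. For $c\in\{0,1,a,b\}$, let $E_c\subseteq E$ be the graph of $c$, and let $E_\infty:=0\oplus U$. In the symplectic space $W:=E\oplus E^*$ we form the conormal spaces $L_c:=E_c\oplus E_c^\perp$ and their union
\[ L(a,b):=L_0\cup L_1\cup L_\infty\cup L_a\cup L_b. \]

\begin{definition}
\label{DefCyclic}
The pair $(a,b)$ is \textit{cyclic} if the following hold.
\begin{itemize}
\item The maps $a$, $b$, $a-1$, $b-1$ and $a-b$ are invertible.
\item The map $a$ is diagonalizable, with $k\geq3$ eigenspaces $U_i$ indexed by $i\in\ZZ/k$.
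\item We have $b=s+b_0$, where $s$ maps each $U_{i+1}$ isomorphically onto $U_i$ and $b_0$ preserves each $U_i$.
\end{itemize}
\end{definition}

The first condition says that the five Lagrangian subspaces are pairwise transversal. The transposed pair $(a^*,b^*)$ is again cyclic, with the indices reversed. Moreover, $a$ and $b$ have no common eigenvector, since $b$ takes a nonzero vector of $U_{i+1}$ to a vector with a nonzero component in $U_i$.

Fix a cyclic pair. Let $\Gcal(R)$ be the set of lifts $(a_R,b_R)$ of $(a,b)$ to endomorphisms of $U_R:=U\otimes R$ for which the map
\begin{equation}
\label{EqAd}
\End U_R\to(\End U_R)^2,\qquad X\mapsto([X,a_R],[X,b_R])
\end{equation}
has flat cokernel.

\begin{theorem}
\label{ThmVersal}
The assignment $(a_R,b_R)\mapsto L(a_R,b_R)$ defines a smooth morphism of functors $\Gcal\to\LDef_{L(a,b)}$.
\end{theorem}

In Subsection \ref{SecRestriction} we compute the module $Q_R$ for such a family, and in Subsection \ref{SecVersality} we use the result to prove the theorem.

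\subsection{\label{SecRestriction}The restriction map}

The polynomial functions on $W$ and on each $L_c$ are bigraded by their degrees on $E$ and on $E^*$. The restriction map $\rho:\CC[W]\to\bigoplus_c\CC[L_c]$ respects this bigrading. We identify $E^*$ with $U^*\oplus U^*$ by letting $(\xi,\xi')$ act on $(u,u')$ as $\xi(u')-\xi'(u)$. Then $E_c^\perp$ is the graph of $c^*$, and $E_\infty^\perp=0\oplus U^*$.

\begin{lemma}
\label{LemmaLow}
The map $\rho$ is injective in every bidegree of total degree at most two, other than $(1,1)$.
\end{lemma}

\begin{proof}
This is clear in total degree at most one. A quadratic form on $E$ which vanishes on $E_0$ and $E_\infty$ is a bilinear form $\theta(u,u')$. If it also vanishes on $E_1$, $E_a$ and $E_b$, then $\theta$ is alternating and, by polarization,
\[ \theta(au,u')=\theta(u,au'),\qquad\theta(bu,u')=\theta(u,bu'). \]
The first identity shows that the $U_i$ are mutually orthogonal. Apply the second to $u\in U_i$ and $u'\in U_{i+1}$. Its left side is zero, because $bu\in U_{i-1}\oplus U_i$ and $k\geq3$, and its right side is $\theta(u,su')$. So $\theta$ vanishes on each $U_i$, and $\theta=0$. This settles bidegree $(2,0)$. The same argument for $(a^*,b^*)$ settles bidegree $(0,2)$.
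\end{proof}

The next proof uses Harrison's argument \cite{Har75} that the centre of a cubic form is commutative.

\begin{lemma}
\label{LemmaHigh}
The map $\rho$ is surjective in every total degree at least three.
\end{lemma}

\begin{proof}
Multiplication by linear forms on $W$ generates each graded piece of the target from the preceding one, so it suffices to treat degree three. Dually, we must show that symmetric tensors $\sigma_c\in L_c^{\otimes3}$ with $\sum_c\sigma_c=0$ in $W^{\otimes3}$ are all zero.

Put $V:=U\oplus U^*$, $A:=a\oplus a^*$ and $B:=b\oplus b^*$. Then $W=V\oplus V$, the subspaces $L_0,L_1,L_a,L_b$ are the graphs of $0,1,A,B$, and $L_\infty=0\oplus V$. The maps $A$ and $B$ have no common eigenvector. Using the first projection, regard $\sigma:=\sigma_a$ and $\tau:=\sigma_b$ as symmetric tensors in $V^{\otimes3}$. For an operator $T$ on $V$, write $T_i$ for its action on the $i$th factor.

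The maps $W\to V$ sending $(v,v')$ to $v'$, $v'-v$ and $v$ kill $L_0$, $L_1$ and $L_\infty$ respectively. Applying their tensor product to $\sum\sigma_c=0$ gives
\[ A_1(A-1)_2\,\sigma+B_1(B-1)_2\,\tau=0. \]
That is, $\tau=-S_1T_2\sigma$, where $S:=B^{-1}A$ and $T:=(B-1)^{-1}(A-1)$ are invertible. The symmetry of $\tau$ in its last two factors gives $T_2\sigma=T_3\sigma$, and its symmetry in the first and third gives $S_1\sigma=S_3\sigma$. Since $\sigma$ is symmetric, $S_i\sigma$ and $T_i\sigma$ are independent of $i$. Hence the smallest subspace $V'$ with $\sigma\in V'\otimes V\otimes V$ is stable under $S$ and $T$. They commute on it, because
\[ S_1T_1\sigma=S_1T_2\sigma=T_2S_3\sigma=T_1S_3\sigma=T_1S_1\sigma. \]

If $\sigma\neq0$, there is therefore a vector $v\neq0$ with $Sv=\lambda v$ and $Tv=\nu v$. Then $Av=\lambda Bv$ and $(\lambda-\nu)Bv=(1-\nu)v$. If $\lambda=\nu$, then both equal $1$ and $(A-B)v=0$. If $\lambda\neq\nu$, then $v$ is an eigenvector of both $B$ and $A$. Neither is possible, so $\sigma=\tau=0$.

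We are left with $\sigma_0+\sigma_1+\sigma_\infty=0$. Project two of the tensor factors modulo two of the subspaces $L_0,L_1,L_\infty$. By transversality, the tensor belonging to the third subspace is zero.
\end{proof}

\begin{proposition}
\label{PropQ}
Let $(a_R,b_R)$ be any lift of $(a,b)$, and let $Q_R$ be the module associated with the corresponding five conormal spaces. Then $Q_R$ is bigraded and concentrated in total degree at most two, and its part of bidegree $(1,1)$ is the cokernel of \eqref{EqAd}. This part is generated by the bilinear functions on the branches $L_a$ and $L_b$. The tuple is admissible if and only if $(a_R,b_R)\in\Gcal(R)$.
\end{proposition}

\begin{proof}
By Lemma \ref{LemmaHigh} and Nakayama's lemma, the cokernel of the restriction map on polynomials over $R$ is concentrated in degree at most two. It has finite length, so it is unchanged on passing to convergent series. By Lemmas \ref{LemmaLow} and \ref{LemmaFlat}, it is flat in every bidegree other than $(1,1)$.

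In bidegree $(1,1)$ the restriction map is $\End E\to\bigoplus_c\Hom(E_c,E/E_c)$, with all spaces taken over $R$. Its projection to the summands $c=0,1,\infty$ is surjective, and the kernel consists of the maps $X\oplus X$ with $X\in\End U_R$. On this kernel, the projection to the two remaining summands is \eqref{EqAd}.
\end{proof}

\subsection{\label{SecVersality}Versality}

A general deformation of a branch $L_c$ is neither linear nor conormal. We exclude such deformations of the union by means of the quadratic form
\[ h:E\oplus E^*\to\CC,\qquad h(x,\xi):=\xi(x), \]
which vanishes on every conormal space. Up to a fixed sign, $\{\cdot,h\}$ acts on functions of bidegree $(i,j)$ as multiplication by $i-j$. Reducing a deformation problem to its torus-invariant part is a common step in proofs of Murphy's law; see for instance \cite{Jel20}. Here the reduction loses nothing, because the Hamiltonian of the torus lies in the ideal.

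\begin{proof}[Proof of Theorem \ref{ThmVersal}]
The morphism is well defined by Propositions \ref{PropBranches} and \ref{PropQ}. Let $R'\to R$ be a small extension with kernel $\CC\eps$. Let $(a_R,b_R)\in\Gcal(R)$, and let $I'$ be a Lagrangian deformation over $R'$ whose reduction to $R$ is equivalent to $L(a_R,b_R)$. After lifting the equivalence, we may assume that the reduction is equal to $L(a_R,b_R)$. We must find a lift of $(a_R,b_R)$ in $\Gcal(R')$ whose image is equivalent to $I'$.

Let $(I'_c)$ be the admissible tuple of $I'$. Choose any lift $(a',b')$ of $(a_R,b_R)$, and let $J_c$ be the ideals of the corresponding conormal spaces. By \eqref{EqDifference},
\[ I'_c=(1+\eps\{e_c,\cdot\})J_c \]
for some $e_c\in\Ocal$. Since $h\in J_c$, we have $h+\eps\{e_c,h\}\in I'_c$. On the other hand, $h$ lies in the reduction of $I'$, so there is a single $g\in\Ocal$ with $h+\eps g\in I'=\bigcap I'_c$. Thus $\eps(\{e_c,h\}-g)\in I'_c$, and the flatness of $\Ocal_{R'}/I'_c$ gives
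\[ \{e_c,h\}|_{L_c}=g|_{L_c}\qquad\text{for all }c. \]

This says that $\{\cdot,h\}$ annihilates the class of $(e_c|_{L_c})_c$ in $Q_\CC$. By Proposition \ref{PropQ}, that class has components only in bidegrees $(0,0)$ and $(1,1)$. By the same proposition, there is $H\in\Ocal$ such that
\[ e_c|_{L_c}=H|_{L_c}+\text{constant}+e_c^\circ, \]
where $e_c^\circ=0$ for $c=0,1,\infty$, and $e_a^\circ$, $e_b^\circ$ are bilinear.

A bilinear function on $L_a$ is the restriction of $(u,u',\xi,\xi')\mapsto\xi(Xu)$ for some $X\in\End U$. The automorphism which this function induces in \eqref{EqDifference} is the cotangent lift of $(u,u')\mapsto(u,u'\pm\eps Xu)$, so it replaces $a'$ with $a'\pm\eps X$. The same holds for $L_b$. After changing the lift $(a',b')$, we therefore have $I'_c=(1+\eps\{H,\cdot\})J_c$ for all $c$. The tuple $(J_c)$ is then admissible, since it differs from $(I'_c)$ by an automorphism of $\Ocal_{R'}$. So $(a',b')\in\Gcal(R')$ by Proposition \ref{PropQ}, and $L(a',b')$ is equivalent to $I'$.
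\end{proof}

\section{\label{SecMurphy}Application to the singularities of deformation spaces}

We now show that the singularities of the previous section realize every singularity type.

\begin{theorem}
\label{ThmMurphy}
Let $X$ be a scheme of finite type over $\ZZ$ and let $x\in X(\CC)$. There is a union $L$ of five pairwise transversal Lagrangian subspaces of a symplectic vector space such that the hull of $\LDef_L$ is smoothly equivalent to the completed local ring of $X_\CC$ at $x$.
\end{theorem}

That a pair of matrices can encode an arbitrary problem of linear algebra is a principle going back to Gelfand and Ponomarev \cite{GP69}. We apply it to regular representations. Let $\Lambda$ be a finite-dimensional associative $\CC$-algebra with unit. Denote by $\Alg_\Lambda(R)$ the set of associative $R$-bilinear products on $\Lambda\otimes R$ which have unit $1$ and lift the product of $\Lambda$. This functor is pro-represented by the completion of a scheme of structure constants. It maps smoothly to the functor $\Def_\Lambda$ of isomorphism classes of flat deformations of $\Lambda$, because bases lift. The latter functor has a hull by Schlessinger's criterion.

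\begin{lemma}
\label{LemmaAlgebra}
Suppose that $\Lambda$ is generated by elements $a$ and $b$ whose left multiplications on $U:=\Lambda$ form a cyclic pair. Then the hulls of $\LDef_{L(a,b)}$ and $\Def_\Lambda$ are smoothly equivalent.
\end{lemma}

\begin{proof}
We claim that $\Gcal(R)$ is in natural bijection with the set of triples consisting of a product in $\Alg_\Lambda(R)$ and lifts of the elements $a$ and $b$ to $\Lambda\otimes R$. Then $\Gcal$ is pro-representable and smooth over $\Def_\Lambda$, and the lemma follows from Theorem \ref{ThmVersal}.

Over $\CC$, the kernel of \eqref{EqAd} consists of the right multiplications, since $a$ and $b$ generate $\Lambda$. Given a triple, let $a_R$ and $b_R$ be the left multiplications by the two lifts. They commute with the right multiplications for the deformed product. Hence $(a_R,b_R)\in\Gcal(R)$ by Lemma \ref{LemmaFlat}.

Conversely, let $(a_R,b_R)\in\Gcal(R)$, and let $C$ be the kernel of \eqref{EqAd}. By Lemma \ref{LemmaFlat}, the algebra $C$ is flat and reduces to the algebra of right multiplications. So evaluation at $1$ is an isomorphism $C\to U_R$. Let $X_v\in C$ be the element with $X_v(1)=v$, and define $u*v:=X_v(u)$. We have $X_1=\mathrm{id}$ and $X_wX_v=X_{v*w}$, so this product lies in $\Alg_\Lambda(R)$. Finally $a_R(v)=X_v(a_R(1))=a_R(1)*v$, and likewise for $b_R$. The two constructions are mutually inverse.
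\end{proof}

\begin{lemma}
\label{LemmaGenerators}
Let $D$ be a nonzero finite-dimensional algebra generated by $\delta_1,\dots,\delta_k$, where $k\geq3$. Then the matrix algebra $\Lambda:=\Mat_k(D)$ has generators as in Lemma \ref{LemmaAlgebra}.
\end{lemma}

\begin{proof}
Let $m_{ij}$ be the matrix units, with indices read modulo $k$, and put
\[ a:=\sum_{i=1}^k(i+1)m_{ii},\qquad b:=\sum_{i=1}^km_{i,i+1}+\sum_{i=1}^k(\delta_i+\lambda)m_{ii}. \]
For all but finitely many $\lambda\in\CC$, the elements $b$, $b-1$ and $a-b$ are invertible. The pair is then cyclic, with $U_i=m_{ii}\Lambda$. The subalgebra which it generates contains the $m_{ii}$, as these are polynomials in $a$. It contains the elements $m_{ii}bm_{i+1,i+1}=m_{i,i+1}$, hence all matrix units. It also contains $m_{ii}bm_{ii}=(\delta_i+\lambda)m_{ii}$, so it is all of $\Lambda$.
\end{proof}

By an \textit{incidence scheme} we mean the scheme $Y$ of configurations of finitely many labelled points and lines in the complex projective plane in which certain of the points are required to lie on certain of the lines. We need the scheme-theoretic form of the universality theorem of Mn\"ev and Sturmfels.

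\begin{theorem}[\cite{LV13}, main theorem and \S2.1]
\label{ThmMnev}
For $X$ and $x$ as in Theorem \ref{ThmMurphy}, there are an incidence scheme $Y$ and a point $y\in Y(\CC)$ whose completed local ring is smoothly equivalent to that of $X_\CC$ at $x$.
\end{theorem}

Lee and Vakil construct over $\ZZ$ a smooth morphism to $X$ whose image contains any given point, and the above statement follows by base change. Their schemes carry additional open conditions and have four points fixed in general position. This changes the local rings only by a smooth factor $\mathrm{PGL}_3$.

\begin{proof}[Proof of Theorem \ref{ThmMurphy}]
Take $Y$ and $y$ as in Theorem \ref{ThmMnev}, and let $\hat Y(R)$ be the set of $R$-points of $Y$ lifting $y$. By Lemmas \ref{LemmaAlgebra} and \ref{LemmaGenerators}, it suffices to construct an algebra $D$ and, for each $k$, a smooth morphism $\hat Y\to\Def_{\Mat_k(D)}$.

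Let $\Pi$ be the set consisting of the labels of the points, the labels of the lines, and one further element $\top$. Order it by the required incidences, with $\top$ as greatest element. An element $\eta\in\hat Y(R)$ is a family of direct summands $M_i\subseteq R^3$, for $i\in\Pi$, which lift those given by $y$ and satisfy $M_\top=R^3$ and $M_i\subseteq M_j$ for $i\leq j$. We associate with it the $R$-algebra
\[ D_\eta:=Re_0\oplus\bigoplus_{i\leq j}Re_{ji}\oplus\bigoplus_{i\in\Pi}M_i, \]
a one-point extension of the incidence algebra of $\Pi$. Its nonzero products are $e_0^2=e_0$ and $e_{lj}e_{ji}=e_{li}$ and, for $m\in M_i$, $me_0=m$ and $e_{ji}m=m\in M_j$. The elements $e_0$ and $e_i:=e_{ii}$ are orthogonal idempotents with sum $1$. Put $D:=D_y$. We claim that $\eta\mapsto\Mat_k(D_\eta)$ is smooth.

Let $R'\to R$ be a surjection, and consider a flat $R'$-algebra lifting $\Mat_k(D_\eta)$. Systems of matrix units and of orthogonal idempotents lift modulo nilpotent ideals. So this algebra is $\Mat_k(D')$ for a flat lift $D'$ of $D_\eta$, and we may lift $e_0$ and the $e_i$ to orthogonal idempotents of $D'$ with sum $1$. Each $e_jD'e_i$ is then free, of the same rank as $e_jDe_i$.

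Choose lifts $e_{\top j}\in e_\top D'e_j$, with $e_{\top\top}=e_\top$. For $j\in\Pi$ and $i\in\Pi\cup\{0\}$, left multiplication by $e_{\top j}$ is a map $e_jD'e_i\to e_\top D'e_i$ which is injective modulo $\mfrak_{R'}$, hence split injective. For $i\leq j$ in $\Pi$ it is bijective, and we define $e_{ji}$ by $e_{\top j}e_{ji}=e_{\top i}$. Then $e_{lj}e_{ji}=e_{li}$, since the two sides agree after multiplication by $e_{\top l}$.

Finally, identify $e_\top D'e_0$ with $R'^3$ by lifting the standard basis, and let $M'_j\subseteq R'^3$ be the image of $e_jD'e_0$ under $e_{\top j}$. These are direct summands lifting the $M_j$, and $M'_i\subseteq M'_j$ for $i\leq j$. They define a lift $\eta'\in\hat Y(R')$ of $\eta$, and by construction $D'\cong D_{\eta'}$ compatibly with the reduction to $R$. This proves the claim and the theorem.
\end{proof}

Two questions remain. The dimension of $L$ in Theorem \ref{ThmMurphy} grows with $X$, and we do not know whether every singularity type already occurs for Lagrangian surfaces. The surface of Theorem \ref{ThmCM} has embedding dimension four along a line, so it does not satisfy Condition P. We do not know whether a Cohen-Macaulay Lagrangian singularity which satisfies that condition can be obstructed.

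\end{document}
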